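# Polynomial disjunctive Datalog rewritings for SHOIQ, and their limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Rudolph, Krötzsch and Hitzler translate $\mathcal{SHIQ}b_s$ knowledge bases with DL-safe rules into disjunctive Datalog programs of exponential size. They leave nominals and role chains open. We give a polynomial-time translation, even for numbers written in binary. It extends to nominals and unrestricted Boolean combinations of simple roles, provided rule bodies use only simple roles, and it needs no negation. The core is a theorem on two-variable logic with counting: the finite substructures of the models of a sentence are defined by a disjunctive Datalog program of polynomial size.

The proviso is necessary. A fixed $\mathcal{SHOIF}$ ontology with one DL-safe rule has NExpTime-complete data complexity, and therefore has no rewriting of any size. The same construction shows that conjunctive query entailment in $\mathcal{SHOIF}$ is undecidable.

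## 1. Setting and results

### 1.1 Definitions

We use standard description logic notation, arbitrary (possibly infinite) models, and no unique name assumption. A $\mathcal{SHOIQB}_s$ *ontology* consists of concept inclusions, role inclusions and transitivity axioms. It may use nominals, inverse roles and qualified number restrictions.

A role is *transitive* if it or its inverse is declared so. It is *non-simple* if it has a transitive subrole, and *simple* otherwise. Simple roles may be combined by arbitrary Boolean operators. Non-simple roles do not occur in number restrictions, and a role inclusion with a non-simple left side has an atomic right side. In the fragment $\mathcal{SHIQ}b_s$ there are no nominals, and every role expression is *safe*: it is false on pairs that are related by no role in either direction. **Numbers are written in binary throughout.**

A *program* is a finite set of function-free rules
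$$B_1\wedge\dots\wedge B_k\to H_1\vee\dots\vee H_l\qquad(k,l\ge0),$$
read as a first-order theory. Atoms may use equality $\approx$, and there is no negation. This is the target language of [RKH12]. Satisfiability of programs is in NExpTime, and in NP when only the facts vary [DEGV01].

A *rule base* $\mathcal P$ is a finite set of such rules over concept names, role names and $\approx$. Its rules are *DL-safe*: variables range over the individuals named in a finite nonempty set $N$, which contains all names in the ontology, the rules and the query. Positive and negated assertions are special cases of rules. The program $\mathcal P^O$ is obtained from $\mathcal P$ by adding $O(x)$ to the body of each rule for each of its variables $x$, and adding the facts $O(a)$ for $a\in N$. Auxiliary symbols such as $O$ are always fresh.

### 1.2 Previous results

The main theorem of [RKH12] gives a program that preserves satisfiability and all ground consequences of a $\mathcal{SHIQ}b_s$ ontology with a rule base. It follows the resolution-based translation of $\mathcal{SHIQ}$ in [HMS07]. The strongest rewritings I know of are these.

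| Source | Logic | Target | Size |
|---|---|---|---|
| [RKH12] | $\mathcal{SHIQ}b_s$ with DL-safe rules | disjunctive Datalog | exponential (unary numbers) |
| [ORS10] | Horn-$\mathcal{SHOIQ}$ | Datalog | polynomial |
| [AOS20] | $\mathcal{ALCHOI}$ | disjunctive Datalog with $\ne$ | polynomial |
| [CK20] | $\mathcal{ALCHIQ}$ | disjunctive Datalog | polynomial (unary numbers) |
| [GLOS20, LOS24] | $\mathcal{ALCHOIF}$, $\mathcal{ALCHOIQ}$, with closed predicates | Datalog with stable negation | polynomial |

For non-Horn logics that combine nominals, inverses and counting, these rewritings use non-monotonic negation. For $\mathcal C^2$, the two-variable fragment with counting quantifiers, Pratt-Hartmann proved that satisfiability is in NExpTime [PH05] and that data complexity is in NP [PH09].

### 1.3 New results

**Theorem 1.** From a $\mathcal{SHOIQB}_s$ ontology $\mathcal T$ one can compute in polynomial time a program $\Pi_{\mathcal T}$ with the following property. Let $\mathcal P$ be a rule base, and assume that

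- (a) no non-simple role occurs in a rule body of $\mathcal P$, or
- (b) $\mathcal T$ is in $\mathcal{SHIQ}b_s$.

Then for every $\alpha$ of the form $\bot$, $A(a)$, $R(a,b)$ or $a\approx b$, with $R$ simple or not,
$$\mathcal T\cup\mathcal P\models\alpha\iff\Pi_{\mathcal T}\cup\mathcal P^O\models\alpha .$$

Case (b) is the main theorem of [RKH12], with polynomial size and binary numbers. Case (a) covers all positive ABoxes. It shows that the negation in [LOS24] is unnecessary when no predicates are closed. Role chains can be added at exponential cost (Corollary 11).

Theorem 1 rests on a more general statement. Let $\varphi$ be a $\mathcal C^2$ sentence with equality, given with a signature $\sigma$ of unary and binary predicates. Call a finite nonempty $\sigma$-structure *extendible* if it is an induced substructure of a model of $\varphi$.

**Theorem 2.** From $\varphi$ one can compute in polynomial time a program $\Pi_\varphi$, with two auxiliary constants $0,1$, such that:

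1. If $\mathcal J\models\Pi_\varphi$, then every finite nonempty subset of $O^{\mathcal J}$ induces an extendible $\sigma$-structure.
2. Every extendible structure $A$ is induced on $O^{\mathcal J}$ by some model $\mathcal J$ of $\Pi_\varphi$ with domain $A\sqcup\{0,1\}$ and $O^{\mathcal J}=A$.

The assumption "(a) or (b)" cannot be removed from Theorem 1. Consider the conjunction
$$q(x,y,z)\;=\;g_0(z,x)\wedge g_1(z,y)\wedge R(x,y).$$

**Theorem 3.** There is a fixed $\mathcal{SHOIF}$ ontology $\mathcal T$ for which it is NExpTime-complete to decide, given a set $\mathcal A$ of facts, whether $\mathcal T\cup\{q\to\bot\}\cup\mathcal A$ is satisfiable, where the rule is DL-safe. Hence no program of any size is a rewriting of $\mathcal T$ for all rule bases.

**Theorem 4.** It is undecidable whether a given $\mathcal{SHOIF}$ ontology entails the conjunctive query $\exists xyz\,q$.

Conjunctive query entailment is decidable for $\mathcal{SHIQ}$ [GLHS08], and for $\mathcal{SHOIQ}$ when the query uses only simple roles [GR10]. Rudolph [Rud16] proved undecidability for related problems with finite models or path queries. The unrestricted problem for the logics underlying OWL DL and OWL 2 DL is stated as open in [GR10] and, to my knowledge, has remained so. Theorem 4 settles it.

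The predicates of our programs have polynomial arity, whereas those of [RKH12] are at most binary. A polynomial-time translation with bounded arity would put an ExpTime-hard problem into $\Sigma_2^p$. Generic evaluation of our programs gives the optimal NExpTime combined and NP data complexity bounds in case (a). It does not recover the ExpTime bound for $\mathcal{SHIQ}b_s$.

## 2. From local certificates to programs

Fix a deterministic polynomial-time algorithm $V$ and a polynomial $\lambda$. Let $n$ be the size of $(\varphi,\sigma)$. Call a finite nonempty $\sigma$-structure $A$ *certified* if there are bit strings $g$ and $\ell(a,b)$, for $a,b\in A$, of length $2^{\lambda(n)}$ with the following property. For all $a_1,a_2,a_3\in A$, not necessarily distinct, $V$ accepts the input that consists of

- $(\varphi,\sigma)$ and the atomic type of $(a_1,a_2,a_3)$, including equalities, and
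- $g$ and the nine strings $\ell(a_i,a_j)$.

**Lemma 5.** Theorem 2 holds with "certified" in place of "extendible".

*Proof.* We use the standard simulation of exponential-time machines in Datalog [DEGV01], with three extra parameters. Implement $V$ on one tape, with its inputs on parallel tracks. It uses time and space less than $2^r$, where $r$ is polynomial in $n$.

Represent numbers below $2^r$ by $r$-tuples over $\{0,1\}$. Take the facts $\mathrm{Bit}(0)$ and $\mathrm{Bit}(1)$ and, for $0\le k<r$, the rule
$$\mathrm{Bit}(u_1)\wedge\dots\wedge\mathrm{Bit}(u_k)\to\mathrm{Succ}(\bar u\,0\,1\cdots1,\ \bar u\,1\,0\cdots0).$$
Predicates $G(\bar\imath)$ and $L(x,y,\bar\imath)$ hold the bits of the strings. For each possible cell content $\gamma$ (a tape symbol, together with the state if the head is there), take a predicate $\mathrm{Cell}_\gamma(x_1,x_2,x_3,\bar t,\bar\imath)$.

Polynomially many rules now derive the initial tape from literals over $\sigma\cup\{\approx,G,L\}$, derive each cell from its three predecessors, and derive $\bot$ from the rejecting state. A negative premise is written as a disjunct in the head. Every variable is guarded by $O$ or $\mathrm{Bit}$.

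In any model, the Cell predicates contain the true computations of $V$ on the strings read from $G$ and $L$. These computations therefore accept, which gives (1). For (2), interpret $G$ and $L$ by a certificate and the other auxiliary predicates as intended. ∎

## 3. Proof of Theorem 2

We choose $V$ and $\lambda$ so that the certified structures are exactly the extendible ones. "Exponential" means at most $2^{\mathrm{poly}(n)}$.

There are two obstacles. A certificate has only exponentially many bits per pair, however large $A$ is. Also, universal conditions can bound the size of a set from above, but not from below. We therefore characterise extendibility by upper bounds alone. We then show that each bound can be taken to be either infinite or of exponential bit length.

The classification of 2-types, the colouring and the use of equations over $\mathbb N\cup\{\infty\}$ follow [PH05]. The sets $K$ and $B$ below adapt the kings and court of [GKV97].

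### 3.1 Normal form and types

In polynomial time we can enlarge the signature so that the models of $\varphi$ are exactly the reducts of the structures satisfying
$$\forall x\,\alpha(x),\qquad\forall x\forall y\,(x\not\approx y\to\beta(x,y)),\qquad \forall x\ \ \#\{y\ne x:f_i(x,y)\}=c_i(x)\quad(1\le i\le m).\tag{$*$}$$
Here $\alpha,\beta$ are quantifier-free and each $f_i$ is a binary predicate. The binary digits of the number $c_i(x)$ are the truth values at $x$ of a list of unary predicates.

To obtain this form, express all quantifiers by negation and $\exists^{\ge k}$ with $k\geq1$. Repeatedly replace an innermost subformula $\exists^{\ge k}y\,\psi(x,y)$ by a fresh atom $P(x)$, and symmetrically when $x$ is the quantified variable. Take a fresh $f$ and $c$, with the counting condition in $(*)$. Add to $\beta$
$$f(x,y)\to\psi(x,y)\qquad\text{and}\qquad c(x)<k\wedge\psi(x,y)\to f(x,y),$$
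and add to $\alpha$
$$c(x)\le k\qquad\text{and}\qquad P(x)\leftrightarrow\big(c(x)=k\vee(c(x)=k-1\wedge\psi(x,x))\big).$$
These conditions can always be met. They force $c(x)=\min(k,\#\{y\neq x:\psi(x,y)\})$, so $P$ has the right meaning. At the end, add the remaining quantifier-free formula, with $y$ replaced by $x$, to $\alpha$.

Let $D\ge1$ be an exponential upper bound on $\sum_ic_i(x)$. Add $\lceil\log_2(D^2+1)\rceil$ unconstrained unary predicates, to be used as colours.

A *1-type* is a complete atomic description of one element, including its loops, that satisfies $\alpha$. A 1-type $\pi$ determines a vector $c(\pi)\in\mathbb N^m$. We write $X_\pi$ for the set of elements of $X$ that have 1-type $\pi$.

A *2-type* $\tau$ is a complete atomic description of an ordered pair of distinct elements that satisfies $\alpha$ at both elements and $\beta$ in both directions. It has a source 1-type, a target 1-type and a reverse $\tau^{-1}$. Its *weight* $w(\tau)\in\{0,1\}^m$ records which atoms $f_i(x,y)$ hold. We call $\tau$

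- *silent* if $w(\tau)=w(\tau^{-1})=0$,
- *one-way* if $w(\tau)\ne0$ and $w(\tau^{-1})=0$,
- *two-way* if both weights are nonzero.

An element $x$ *points to* $y\ne x$ if $w(\mathrm{tp}(x,y))\ne0$. The counting conditions in $(*)$ say that $\sum_{y\ne x}w(\mathrm{tp}(x,y))=c(\mathrm{tp}(x))$. In a model, each element thus points to at most $D$ others.

A model is *chromatic* if each element and its two-way neighbours have pairwise different 1-types. Every countable model can be recoloured to be chromatic. Indeed, each element has at most $D^2$ others within two steps along two-way pairs, so greedy colouring works.

### 3.2 Stars and flows

Let $K$ be a finite nonempty set of elements with given 1-types. A *star* for a 1-type $\pi$ makes the following choices, in a fixed order:

- for each $b\in K$, a silent or one-way type from $\pi$ to $\mathrm{tp}(b)$;
- for each 1-type $\rho\ne\pi$, either nothing or one two-way type from $\pi$ to $\rho$.

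The weights of the chosen types must sum to $c(\pi)$.

Stars are the paths of a small acyclic multigraph $G_K$. Let $L$ be the number of choices. The vertices are the triples $(\pi,j,u)$ with $0\le j\le L$, $u\in\mathbb N^m$ and $u\le c(\pi)$. Each option for choice $j+1$, of weight $w$ with $u+w\le c(\pi)$, gives an arc from $(\pi,j,u)$ to $(\pi,j+1,u+w)$ labelled by that option. The stars for $\pi$ are exactly the paths from the *source* $(\pi,0,0)$ to the *sink* $(\pi,L,c(\pi))$. If $K$ has exponential size, so has $G_K$.

A *flow* assigns a value in $\mathbb N\cup\{\infty\}$ to each arc so that inflow equals outflow at all vertices other than sources and sinks. We identify $\infty$ with $\aleph_0$ and put $\infty-1=\infty$.

**Lemma 6.** Every flow is the sum of a countable family of stars.

*Proof.* An arc of positive value extends, along arcs of positive value, to a path from a source to a sink. While some arc has finite positive value, subtract such a path through it. This preserves the flow conditions and lowers the sum of the finite values. Eventually all values are $0$ or $\infty$. Now take $\aleph_0$ copies of each star whose arcs all have value $\infty$. ∎

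### 3.3 Blueprints

Let $E$ be a finite structure that satisfies the first two conditions of $(*)$. A *blueprint* on $E$ consists of the following data, subject to (B1)–(B5) below.

- Sets $\emptyset\ne K\subseteq B\subseteq E$ and a flow $F$ on $G_K$.
- For each $x\in E$, a list of *slots*. Each slot carries a 2-type of nonzero weight with source $\mathrm{tp}(x)$, and these weights sum to $c(\mathrm{tp}(x))$. The targets of the two-way slots of $x$ differ from each other and from $\mathrm{tp}(x)$.
- For each $x\in E\setminus B$, a star for $\mathrm{tp}(x)$ whose two-way types are exactly those of the two-way slots of $x$.
- For all $x,y\in E$ such that $x$ points to $y$, one slot of $x$ of type $\mathrm{tp}(x,y)$. We say that $y$ *fills* this slot.

For a 1-type $\rho$ and a two-way type $\tau$, put
$$n_\rho=|B_\rho|+\text{outflow of }(\rho,0,0),\qquad n_\tau=\#\{\tau\text{-slots of elements of }B\}+\sum_{a\text{ labelled }\tau}F(a).$$
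Call $\rho$ *common* if it occurs in $B\setminus K$ or its source has positive outflow. The conditions are:

- **(B1)** $n_\tau=n_{\tau^{-1}}$ for every two-way $\tau$. Between any two common 1-types, equal or not, there is a silent type.
- **(B2)** No slot is filled by two elements. Every slot of an element of $K$ is filled by an element of $B$.
- **(B3)** Each arc $a$ lies on the stars of at most $F(a)$ elements of $E\setminus B$.
- **(B4)** For every two-way $\tau$: $\#\{y\in E:y\text{ has a }\tau\text{-slot}\}+\#\{\text{unfilled }\tau^{-1}\text{-slots}\}\le n_\tau$.
- **(B5)** For every $x\in E$ and every $\rho$: $|E_\rho|+\#\{\text{unfilled slots of }x\text{ with target }\rho\}\le n_\rho$.

**Lemma 7.** If $E$ has a blueprint, then $E$ is an induced substructure of a model of $(*)$.

*Proof.* By (B3), subtracting the stars of $E\setminus B$ from $F$ leaves a flow. Decompose it by Lemma 6. For each star in the decomposition, create a new element with that star and its 1-type. Let $W$ be the set of new elements, so that $|E_\rho|+|W_\rho|=n_\rho$. We keep the structure of $E$ and assign 2-types to the pairs that meet $W$.

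*Step 1: two-way pairs.* Treat each set $\{\tau,\tau^{-1}\}$ of two-way types once. Let $U_E$ be the set of elements of $E$ with an unfilled $\tau$-slot. Let $U_W$ be the set of elements of $W$ whose star contains $\tau$. Define $U'_E$ and $U'_W$ in the same way for $\tau^{-1}$.

Suppose that $e$ ordered pairs in $E$ have type $\tau$. By (B2), exactly $e$ slots of type $\tau$ and $e$ slots of type $\tau^{-1}$ are filled. Hence
$$e+|U_E|+|U_W|=n_\tau=n_{\tau^{-1}}=e+|U'_E|+|U'_W|.$$
Condition (B4) says that $e+|U_E|+|U'_E|\le n_\tau$. Thus $|U'_E|\le|U_W|$ and $|U_E|\le|U'_W|$.

Match $U_E$ into $U'_W$ and $U'_E$ into $U_W$. The unmatched parts of $U_W$ and $U'_W$ have the same cardinality, so we can match them with each other. Give each matched pair the type $\tau$, directed from $U_E\cup U_W$ to $U'_E\cup U'_W$.

No matched pair lies inside $E$. No element is matched with itself, since the source and target of $\tau$ differ. No pair receives two types, since an element has at most one two-way type with a given target.

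*Step 2: one-way slots.* Fix $x\in E$ and $\rho$. By (B5), $|W_\rho|$ is at least the number of unfilled slots of $x$ with target $\rho$, including any slot served in Step 1. We can therefore serve the unfilled one-way slots among them by distinct elements of $W_\rho$ that are not yet joined to $x$. Give these pairs the types of the slots.

*Step 3: pairs in $W\times K$.* By (B2), Steps 1 and 2 did not involve $K$. Give each such pair the type prescribed by the star of its first element.

*Step 4: the remaining pairs.* Both elements of such a pair lie outside $K$. Their 1-types are common, by definition for $B\setminus K$ and by (B3) and the construction for the others. Give the pair a silent type, using (B1).

The first two conditions of $(*)$ hold because every pair carries a 2-type. The elements to which $x\in E$ points correspond bijectively to its slots. Those to which $x\in W$ points correspond bijectively to the choices of nonzero weight in its star. Both correspondences preserve weights, so the counting conditions hold. ∎

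### 3.4 Small blueprints

A small solution of the flow equations might leave no room for $E$. We therefore *increase* the flow until its remaining finite values are small.

**Lemma 8.** Consider a system of equations $a+\sum_{i\in I}z_i=b+\sum_{j\in J}z_j$ in $d$ unknowns, with integer constants $0\le a,b\le H$. Any solution over $\mathbb N\cup\{\infty\}$ can be turned into a solution whose finite entries are at most $d!\,H$, by changing some nonzero entries to $\infty$.

*Proof.* Among the solutions obtainable by such changes, choose $z$ with as many infinite entries as possible. Let $S=\{i:0<z_i<\infty\}$. The equations whose sides are finite at $z$ give a real system $My=c$ in the unknowns indexed by $S$. The entries of $M$ lie in $\{-1,0,1\}$, and those of $c$ have absolute value at most $H$.

Suppose that $Mu=0$ for some nonzero real vector $u\ge0$. In each of these equations, the support of $u$ then meets both sides or neither. Setting $z_i=\infty$ on this support preserves these equations, and the others still read $\infty=\infty$. This contradicts the choice of $z$.

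The polyhedron $\{y\ge0:My=c\}$ is therefore bounded, so it is the convex hull of its vertices. By Cramer's rule, the coordinates of a vertex are at most $d!\,H$. The polyhedron contains $z|_S$. ∎

Let $Z=2D+2$, and let $d$ be the number of arcs of $G_K$. Call a blueprint *small* if $|B|$ is at most $Z(D+1)$ times the number of 1-types and all finite values of $F$ are at most $d!\,|B|$. These values then have exponentially many bits.

**Lemma 9.** If $A$ is extendible, then there is a structure $E$ with a small blueprint such that $E=A\cup B$ and $E$ induces the given $\sigma$-structure on $A$.

*Proof.* Take a countable chromatic model $M$ of $(*)$ that contains $A$. Put $\min(Z,|M_\pi|)$ elements of each 1-type $\pi$ into $K$. Let $B$ consist of $K$ and all elements to which $K$ points. Let $E$ be the substructure on $A\cup B$.

Call a 1-type *large* if it occurs outside $K$. Between any two large types $\pi,\rho$ there is a silent type. If $\pi\ne\rho$, at most $2ZD$ of the $Z^2$ pairs in $K_\pi\times K_\rho$ are non-silent. If $\pi=\rho$, at most $ZD$ of the $Z(Z-1)/2$ unordered pairs in $K_\pi$ are non-silent. In both cases a silent pair remains.

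Give every $x\in M\setminus B$ a star as follows. Its two-way choices are the types of the two-way pairs of $x$, which is possible because $M$ is chromatic. The choices for $K_\rho$ depend on $\rho$.

- If $\rho$ is not large, then $K_\rho=M_\rho$. Choose $\mathrm{tp}(x,b)$ for each $b\in K_\rho$. This type is silent or one-way, because $b$ does not point to $x$.
- If $\rho$ is large, list the one-way types from $x$ to elements of $M_\rho$, with multiplicity. There are at most $D$ of them. Assign them to distinct elements of $K_\rho$, and choose silent types for the other elements of $K_\rho$.

The weights sum to $c(\mathrm{tp}(x))$. Let $F$ be the sum of all these stars. Give each $x\in E$ one slot of type $\mathrm{tp}(x,y)$ for each $y\in M$ to which it points. The slot is filled by $y$ if $y\in E$.

Now $n_\rho=|M_\rho|$, and $n_\tau$ is the number of pairs of type $\tau$ in $M$. Common types are large. Conditions (B1)–(B3) follow. In (B4), the unfilled $\tau^{-1}$-slots correspond to elements outside $E$ at which a $\tau$-pair starts, and these elements are distinct by chromaticity. In (B5), the unfilled slots correspond to distinct elements of $M_\rho\setminus E$. So both conditions hold.

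Finally, apply Lemma 8 to $F$, with the flow equations, the equations $n_\tau=n_{\tau^{-1}}$ and $H=|B|$. The support of $F$ is unchanged, and hence so are the common types. Increasing $F$ preserves (B3)–(B5). ∎

### 3.5 Checking a blueprint locally

Each instance of (B3)–(B5) has the form
$$|Y|+\#\{\text{unfilled slots in }Q\}\le k,\tag{$\dagger$}$$
where $Y\subseteq E$ and $Q$ is a set of slots. For (B3), $Q$ is empty. In every case, each element that fills a slot of $Q$ lies in $Y$ and fills only one slot of $Q$. For (B5) this is immediate. For (B4), if $y$ fills a $\tau^{-1}$-slot of $x$, then $x$ fills the unique $\tau$-slot of $y$, so $x$ is determined by (B2).

If $k=\infty$, there is nothing to check. For finite $k$, condition $(\dagger)$ is equivalent to the following.

> The objects of $Y\sqcup Q$ can be given numbers in $\{1,\dots,k\}$ so that two distinct objects share a number only if one of them fills the other.

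Such a numbering is injective on $Y$ together with the unfilled slots, which gives $(\dagger)$. Conversely, number these objects injectively, and give each filled slot the number of the element that fills it.

Add these numberings to a small blueprint on $E=A\cup B$. For (B3) and (B4), store each number with the element concerned or with the owner of the slot. For the instance of (B5) that belongs to $x$, store the slot numbers with $x$ and the number of $y$ with the pair $(x,y)$. Each element and each pair now carries exponentially many bits. Moreover, every requirement is a universal statement about $B$, $K$, $F$ and at most three further elements.

Encode these data as follows.

- The string $g$ contains $B$, $K$, $F$ and all data on elements and pairs of $B$.
- The string $\ell(a,a)$ either names the element of $B$ that equals $a$, or declares $a\notin B$ and contains the data on $a$ and on its pairs with $B$.
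- For distinct $a,a'\notin B$, the string $\ell(a,a')$ contains the data on that pair, including its 2-type.

On a triple, $V$ checks that the strings coherently describe $B\cup\{a_1,a_2,a_3\}$. It checks that they induce the given atomic $\sigma$-type, including equalities, and that all requirements hold on this set. For large enough $\lambda$, this takes time polynomial in $2^{\lambda(n)}$.

By Lemma 9, every extendible structure is certified. Conversely, a certificate for $A$ describes a blueprint on a structure $A\cup B$ that induces $A$. So $A$ is extendible by Lemma 7. Lemma 5 now proves Theorem 2. ∎

## 4. Proof of Theorem 1

We first recall the usual elimination of transitivity [HMS07, RKH08]. Write the concept inclusions of $\mathcal T$ as $\top\sqsubseteq C$ with $C$ in negation normal form. Close the set of these concepts under subconcepts and normalised negation. For each $\forall R.C$ in this closure and each transitive subrole $S$ of $R$, add
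$$\forall S.C\sqsubseteq\forall S.\forall S.C.$$
Delete the transitivity axioms, and call the result $\mathcal T^\flat$. Given an interpretation $\mathcal I$, obtain $\mathcal I^+$ by adding to each role the transitive closures of its transitive subroles.

**Lemma 10.** Every model of $\mathcal T$ is a model of $\mathcal T^\flat$. If $\mathcal I\models\mathcal T^\flat$, then $\mathcal I^+\models\mathcal T$, and $\mathcal I^+$ differs from $\mathcal I$ only by additional pairs in non-simple roles.

*Proof.* Only the claim $\mathcal I^+\models\mathcal T$ needs an argument. The role axioms hold by construction. By induction on concepts, treating $C$ and its normalised negation together, we have $C^{\mathcal I}\subseteq C^{\mathcal I^+}$ for all $C$ in the closure. The only case affected by the new pairs is $\forall R.C$ with $R$ non-simple. A new $R$-successor is reached by an $S$-path for a transitive subrole $S$ of $R$. The added axiom propagates $\forall S.C$ along this path. ∎

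A transitivity-free ontology $\mathcal U$ translates directly into a $\mathcal C^2$ sentence $\varphi$ of polynomial size. A nominal $\{o\}$ becomes a unary predicate $N_o$ with the axiom $\exists^{=1}x\,N_o(x)$. We keep all concept and role names of $\mathcal T$ in the signature. Let $\Pi(\mathcal U)$ be $\Pi_\varphi$ together with the facts $N_o(o)$.

Below, $A$ is the set of individuals named in $N$. Predicates that occur only in $\mathcal P$ or $\alpha$ are copied unchanged on $A$ whenever we pass between models.

### Case (a)

For each non-simple role name $R$, let $\mathcal T_R=\mathcal T\cup\{X\sqsubseteq\forall R.\neg Y\}$, with $X,Y$ fresh. Obtain a program $\Pi_R$ from $\Pi(\mathcal T_R^\flat)$ as follows, using two new variables $x^*,y^*$.

1. Add the rules $\to X(x^*)$ and $\to Y(y^*)$.
2. Replace each predicate other than $O$, $\approx$ and the names of $\mathcal T$ by a fresh copy with the extra arguments $x^*,y^*$.
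3. Add $O(x^*)\wedge O(y^*)$ to every body and the disjunct $R(x^*,y^*)$ to every head.

Thus $\Pi_R$ requires, for each pair $(a,b)$ in $O$ that is not in $R$, an expansion to a model of $\Pi(\mathcal T_R^\flat)\cup\{X(a),Y(b)\}$. Put $\Pi_{\mathcal T}=\Pi(\mathcal T^\flat)\cup\bigcup_R\Pi_R$.

Suppose that $\mathcal I\models\mathcal T\cup\mathcal P$ and $\mathcal I\not\models\alpha$. Theorem 2(2) gives a model of $\Pi(\mathcal T^\flat)$ on $A\sqcup\{0,1\}$ that agrees with $\mathcal I$ on $A$. For each $(a,b)\in A^2\setminus R^{\mathcal I}$, setting $X=\{a\}$ and $Y=\{b\}$ makes $\mathcal I$ a model of $\mathcal T_R$. So Theorem 2(2) also supplies the expansions that $\Pi_R$ requires. They can be combined, because the programs consult the names of $\mathcal T$ only on $O$. The result satisfies $\Pi_{\mathcal T}\cup\mathcal P^O$ and falsifies $\alpha$.

Conversely, suppose that $\mathcal J\models\Pi_{\mathcal T}\cup\mathcal P^O$ and $\mathcal J\not\models\alpha$. If $\alpha=R(a,b)$ with $R$ non-simple, apply Theorem 2(1) to the expansion that $\Pi_R$ provides for $(a,b)$. Otherwise apply it to $\Pi(\mathcal T^\flat)$. We obtain a model $\mathcal I$ of $\mathcal T_R^\flat\cup\{X(a),Y(b)\}$ or of $\mathcal T^\flat$, respectively, that agrees with $\mathcal J$ on $A$.

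By Lemma 10, $\mathcal I^+\models\mathcal T$. By (a), passing to $\mathcal I^+$ changes no body atom of $\mathcal P$ and preserves true head atoms. Hence $\mathcal I^+\models\mathcal P$. Finally, $\alpha$ is false in $\mathcal I^+$: in the first case because $X\sqsubseteq\forall R.\neg Y$ holds, and otherwise because its truth value is unchanged.

### Case (b)

We use the loop rules of [RKH12]. For each transitive role name $S$, add $\exists(S\sqcap S^-).\top\sqsubseteq L_S$ to $\mathcal T^\flat$, with $L_S$ fresh. Call the result $\mathcal U$. Let $\Pi_{\mathcal T}$ consist of $\Pi(\mathcal U)$ and the following rules, guarded by $O$:
$$L_S(x)\to S(x,x),\qquad S(x,y)\wedge S(y,z)\to S(x,z).$$

A model of $\mathcal T\cup\mathcal P$ satisfies $\mathcal U$ and these rules when $L_S=\{x:S(x,x)\}$. By Theorem 2(2), it yields a model of $\Pi_{\mathcal T}\cup\mathcal P^O$ with the same atoms on $A$.

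Conversely, let $\mathcal J\models\Pi_{\mathcal T}\cup\mathcal P^O$. Theorem 2(1) gives a model $\mathcal I$ of $\mathcal U$ that agrees with $\mathcal J$ on $A$. Call two elements, possibly equal, *neighbours* if some role relates them in either direction.

Unravel $\mathcal I$ outside $A$ into an interpretation $\mathcal I_0$. Its elements are the sequences $d_0\cdots d_k$ of successive neighbours with $d_0\in A$, $d_1\notin A$ if $k\geq 1$, and $d_{i+1}\ne d_{i-1}$. Sequences of length one carry the structure of $A$. Each sequence has the concept names of its last element. A sequence and a one-step extension of it are related as their last elements are. There are no other edges.

Taking last elements maps the neighbours of each sequence bijectively onto the neighbours of its last element, and it preserves roles. Since $\mathcal U$ has only safe role expressions and no nominals, induction on concepts gives $\mathcal I_0\models\mathcal U$. Thus $\mathcal I_0^+\models\mathcal T$.

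It remains to show that the closure adds no pair inside $A$. An $S$-path between elements of $A$ splits into edges inside $A$ and excursions outside $A$. An excursion from $a$ returns to $a$ through the child by which it left. Then $a\in\exists(S\sqcap S^-).\top$, so $L_S(a)$ and $S(a,a)$ hold. Since $S$ is transitive on $A$, the ends of the path are already $S$-related.

So $\mathcal I_0^+$ agrees with $\mathcal J$ on $A$. It satisfies $\mathcal P$ and gives $\alpha$ the same truth value. ∎

**Corollary 11.** Theorem 1(a) holds for $\mathcal{SROIQ}$ with exponential time in place of polynomial time. Polynomial time is impossible.

*Proof.* For each role $R$, the role words that derive $R$ by the role inclusions are recognised by an automaton computable in exponential time [HKS06]. Follow [Kaz08] and normalise so that non-simple roles occur in concept inclusions only as $A\sqsubseteq\exists R.B$ or $A\sqsubseteq\forall R.B$. Replace each axiom of the second kind, using fresh concepts $A_s$ for the states $s$, by

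- $A\sqsubseteq A_s$ for initial states $s$,
- $A_s\sqsubseteq\forall S.A_{s'}$ for transitions $(s,S,s')$,
- $A_s\sqsubseteq B$ for final states $s$.

Delete the chain axioms. The result is expressible in $\mathcal C^2$, and every model of the original ontology expands to a model of it. Conversely, closing one of its models under the role inclusions enlarges only non-simple roles and gives a model of the original ontology. These are the only properties of $\mathcal T^\flat$ used in case (a).

Satisfiability in $\mathcal{SROIQ}$ is N2ExpTime-hard [Kaz08]. A polynomial-time translation would put it into NExpTime, contradicting the nondeterministic time hierarchy theorem. ∎

## 5. Non-simple roles in rule bodies and queries

This section is independent of Sections 2–4. We construct an ontology in which elements own infinite rows of cells. The cells in column $j$ of all rows are meant to point to the same two elements. Once they do, forbidding an $R$-edge between those two elements lets us compare rows in column $j$. The key point is that comparisons in columns $0,\dots,j$ force the pointers in column $j+1$ to be correct.

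### 5.1 Rows

The indices $t,u,e$ range over $\{0,1\}$, and $\bar t=1-t$, $\bar e=1-e$. We abbreviate $S=S_0\sqcup S_1$ and $K_t=K_{t,0}\sqcup K_{t,1}$. Declare $v,v^-,g_u,s_t,h,p_u$ functional, and take these axioms:

- **(A1)** $\{o\}\sqsubseteq S_0$ and $S_e\sqsubseteq\exists v.S_{\bar e}\sqcap\exists v^-.S_{\bar e}\sqcap\exists g_u.\top\sqcap\exists s_t.\top$
- **(A2)** $\top\sqsubseteq\forall s_t.\big(K_{t,0}\sqcap\forall p_u.\exists g_u^-.\{o\}\big)$
- **(A3)** $K_{t,e}\sqsubseteq\exists h.K_{t,\bar e}\sqcap\exists p_u.\exists g_u^-.S$
- **(A4)** $S\sqcap\exists s_t.\mathit{Dg}\sqsubseteq\{o\}$

We write functional roles as partial functions and put $r_j=v^j(o)$. If $s_t(x)$ is defined, then $x$ has a *$t$-row*, whose cells are $x[t,j]=h^j(s_t(x))\in K_{t,\,j\bmod2}$ for $j\ge0$. In a given model, call column $j$

- *anchored* if $p_u(x[t,j])=g_u(r_j)$ for both $u$ and for all rows,
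- *blocked* if $(g_0(r_j),g_1(r_j))\notin R$.

### 5.2 Tests

A *test* $\theta$ is a finite list of triples $(C,f,D)$, where $C,D$ are concepts and $f$ or $f^-$ is functional. An *edge of $\theta$* is an $f$-edge from an element of $C$ to an element of $D$, for one of these triples.

To add $\theta$ to an ontology, take a fresh transitive role $R_\theta$ with $R_\theta\sqsubseteq R$. For each triple, take a fresh role $f'$. If $f$ is functional, add
$$f'\sqsubseteq f,\qquad f'\sqsubseteq R_\theta,\qquad C\sqcap\exists f.D\sqsubseteq\exists f'.\top.$$
Otherwise add
$$f'\sqsubseteq f^-,\qquad f'\sqsubseteq R_\theta^-,\qquad D\sqcap\exists f^-.C\sqsubseteq\exists f'.\top.$$
All functional roles remain simple, so we stay within $\mathcal{SHOIF}$.

By functionality, every edge of $\theta$ lies in $R_\theta$. Hence the ends of every nonempty path of $\theta$-edges are $R$-related. Conversely, these axioms can be satisfied with each $R_\theta$ equal to the transitive closure of the edges of $\theta$, and with $R=\bigcup_\theta R_\theta$.

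The test $\mathrm{Copy}(P,f,Q,t,C,D)$ comes with fresh concepts $P^*,Q^*$ and the axioms
$$P\sqsubseteq\forall s_t.P^*,\quad P^*\sqsubseteq\forall h.P^*,\quad Q\sqsubseteq\forall s_t.Q^*,\quad Q^*\sqsubseteq\forall h.Q^*.$$
Its triples are
$$(\top,p_0^-,P^*\sqcap C),\quad(P^*,h^-,P^*),\quad(P^*,s_t^-,P),\quad(P,f,Q),$$
$$(Q,s_t,Q^*),\quad(Q^*,h,Q^*),\quad(Q^*\sqcap\neg D,p_1,\top).$$
Let $x\in P$ and $y\in Q$ have $t$-rows, and let $(x,y)\in f$. If column $j$ is anchored and blocked, then
$$x[t,j]\in C\ \Longrightarrow\ y[t,j]\in D.\tag{Cp}$$
Otherwise the test would have the path
$$g_0(r_j)\to x[t,j]\to\dots\to x[t,0]\to x\to y\to y[t,0]\to\dots\to y[t,j]\to g_1(r_j).$$

The test $\mathrm{Anchor}(t,u,e)$ has the triples
$$(\top,p_0^-,K_{t,e}),\quad(K_{t,e},h,\top),\quad(K_{t,\bar e},p_u,\top),\quad(\exists p_u^-.K_{t,\bar e},\,g_u^-,\,S),$$
$$(S,s_{\bar t},\top),\quad(K_{\bar t},h,\top),\quad(K_{\bar t,e}\sqcap\neg\exists h.\mathit{Dg},\,p_1,\,\top).$$

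Let $\mathcal T_0$ consist of the axioms of Section 5.1, all eight Anchor tests, and the four *diagonal tests* $\mathrm{Copy}(S_e,v^-,S_{\bar e},t,\exists h.\mathit{Dg},\mathit{Dg})$.

**Lemma 12.** In a model of $\mathcal T_0$, if columns $0,\dots,k-1$ are blocked, then columns $0,\dots,k$ are anchored.

*Proof.* Column 0 is anchored by (A2). Suppose that columns $0,\dots,j$ are anchored and blocked. Fix $u$ and a $t$-row of an element $x$, and let $e=j\bmod 2$. By (A3), there is $y\in S$ with $p_u(x[t,j+1])=g_u(y)$. We show that $y=r_{j+1}$.

The test $\mathrm{Anchor}(t,u,e)$ has the path
$$g_0(r_j)\to x[t,j]\to x[t,j+1]\to g_u(y)\to y\to y[\bar t,0]\to\dots\to y[\bar t,j].$$
If $y[\bar t,j+1]\notin\mathit{Dg}$, this path continues to $p_1(y[\bar t,j])=g_1(r_j)$. That is impossible because column $j$ is blocked. So $y[\bar t,j+1]\in\mathit{Dg}$.

Let $y_i$ be the $i$-th $v$-predecessor of $y$. By (A1), these elements exist and lie alternately in $S_0$ and $S_1$. Apply (Cp) for the diagonal tests in columns $j,j-1,\dots,0$. This gives $y_i[\bar t,j+1-i]\in\mathit{Dg}$ for all $i\le j+1$. By (A4), $y_{j+1}=o$. Since $v$ is functional, $y=r_{j+1}$. ∎

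### 5.3 Standard models

A *standard interpretation* has the following pairwise distinct elements:

- the integers;
- *flags* $g_0(i)$ and $g_1(i)$ for $i\in\mathbb Z$;
- the elements of a possibly empty set $G$;
- the cells of a 0-row and a 1-row for each integer, and of a 0-row for each element of $G$.

Put $o=0$, $v(i)=i+1$ and $p_u(x[t,j])=g_u(j)$. Let $S_e$ be the set of integers of parity $e$, and let $K_{t,e}$ be the set of cells $x[t,j]$ with $j$ of parity $e$. Put $\mathit{Dg}=\{i[t,i]:i\ge0,\ t\in\{0,1\}\}$. The axioms of Section 5.1 hold, and the diagonal tests satisfy (Cp) in every column.

**Lemma 13.** Extend $\mathcal T_0$ by further Copy tests. Take a standard interpretation in which, for every Copy test, $P$ and $Q$ are disjoint sets of elements with $t$-rows, and (Cp) holds in every column. Then it expands to a model in which $\exists xyz\,q$ is false.

*Proof.* Let $P^*$ and $Q^*$ consist of the cells of the $t$-rows of $P$ and of $Q$. Interpret the roles of the tests minimally, as described above. We must show that no single test has a path from $g_0(j)$ to $g_1(j)$. No test has an edge leaving $g_0(j)$ for $j<0$, so let $j\geq0$.

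Consider a Copy test. Since $P$ and $Q$ are disjoint, such a path must enter a cell $x[t,j]\in C$ with $x\in P$ and descend to $x$. It must then cross one $f$-edge to some $y\in Q$, ascend, and leave from $y[t,j]\notin D$. This contradicts (Cp).

Now consider $\mathrm{Anchor}(t,u,e)$, with congruences taken modulo 2. From an integer $i$, a path can only ascend the $\bar t$-row of $i$ and leave it for a flag $g_1(l)$ with $l\equiv e$ and $l+1\ne i$. Such a flag has no outgoing edge.

- If $j\not\equiv e$, the only possible edge from $g_0(j)$ leads to the integer $j$. Any flag $g_1(l)$ reached from there has $l\equiv e$, so $l\ne j$.
- If $j\equiv e$, a path from $g_0(j)$ must run through $x[t,j]$, $x[t,j+1]$ and $g_u(j+1)$ to the integer $j+1$, for some $x$. Any flag $g_1(l)$ reached from there has $l+1\ne j+1$.

In neither case does the path reach $g_1(j)$. ∎

### 5.4 Proof of Theorem 4

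A domino system is a finite set of tiles with horizontal and vertical compatibility relations $H$ and $V$. It is undecidable whether a domino system tiles the plane [Ber66]. By compactness, it tiles the plane if and only if it tiles a quadrant.

Treat the tiles as pairwise disjoint concept names. For a tile $d$, let $H_d$ and $V_d$ be the disjunctions of its permitted horizontal and vertical successors. Extend $\mathcal T_0$ by the disjointness axioms, by $K_0\sqsubseteq\bigsqcup_dd$, and, for all $d$ and $e$, by
$$d\sqsubseteq\forall h.H_d\qquad\text{and}\qquad\mathrm{Copy}(S_e,v,S_{\bar e},0,d,V_d).$$

In a model that falsifies $\exists xyz\,q$, every column is blocked. By Lemma 12, every column is anchored. By the added axioms and (Cp), the tiles of the cells $r_i[0,j]$ form a tiling of the quadrant.

Conversely, suppose that the plane is tiled. Take the standard interpretation with $G=\emptyset$, and give $i[0,j]$ the tile in row $i$ and column $j$. By Lemma 13, this expands to a model that falsifies the query.

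So the query is entailed if and only if there is no tiling. ∎

### 5.5 Proof of Theorem 3

For membership in NExpTime, guess a false atom in each ground instance of $q$. Express each guess $\neg f(a,b)$ by the axiom $\{a\}\sqsubseteq\forall f.\neg\{b\}$, and apply Theorem 1(a).

For hardness we use the following result ([Tob00], derived from [BGG97, Theorem 6.1.2]). There is a fixed domino system for which it is NExpTime-hard to decide, given tiles $w_0,\dots,w_{n-1}$, whether the torus $(\mathbb Z/2^k)^2$ with $k=n+1$ has a tiling with $w_j$ at $(j,0)$ for all $j<n$.

We build the torus from counters and a nominal, as in [Tob00]. We store the counter bits in rows, so that the ontology does not depend on $k$.

For $i\in\{1,2\}$, declare $f_i$ and $f_i^-$ functional, and extend $\mathcal T_0$ by
$$\{o'\}\sqsubseteq G,\qquad G\equiv G_{i,0}\sqcup G_{i,1},\qquad G_{i,e}\sqsubseteq\exists f_i.G_{i,\bar e},$$
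$$G\sqsubseteq\exists s_0.(Y_1\sqcap Y_2),\qquad\exists h.Y_i\equiv X_i\sqcap Y_i,$$
$$\exists p_0.\mathit{End}\sqsubseteq Z,\qquad\neg X_1\sqcap\neg X_2\sqcap\exists h.Z\sqsubseteq Z,\qquad G\sqcap\exists s_0.Z\sqsubseteq\{o'\}.$$
Here $X_i$ holds the bits of coordinate $i$, $Y_i$ holds the carries, and $Z$ detects zero. The bits of the incremented coordinate are given by the concept
$$X_i'=\exists p_0.\mathit{In}\sqcap\big((X_i\sqcap\neg Y_i)\sqcup(\neg X_i\sqcap Y_i)\big).$$
For all $i$ and $e$, add the tests $\mathrm{Copy}(G_{i,e},f_i,G_{i,\bar e},0,C,D)$, where $(C,D)$ ranges over
$$(X_i',X_i),\quad(\neg X_i',\neg X_i),\quad(X_{3-i},X_{3-i}),\quad(\neg X_{3-i},\neg X_{3-i}).$$
Finally, make the tiles disjoint, and add $G\sqsubseteq\bigsqcup_dd$ and $d\sqsubseteq\forall f_1.H_d\sqcap\forall f_2.V_d$. This is the fixed ontology $\mathcal T$.

The set $\mathcal A_w$ consists of the following facts, where $r_0=o$ and the other $r_j$ are now individual names:

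- $v(r_j,r_{j+1})$ and $\mathit{In}(a_j)$ for $j<k$;
- $g_0(r_j,a_j)$ and $g_1(r_j,b_j)$ for $j\le k$, and $\mathit{End}(a_k)$;
- $G(c_0)$, the facts $w_j(c_j)$ for $j<n$, and $f_1(c_j,c_{j+1})$ for $j<n-1$.

Suppose that $\mathcal T\cup\{q\to\bot\}\cup\mathcal A_w$ has a model. The DL-safe rule blocks columns $0,\dots,k$, so they are anchored by Lemma 12. For $x\in G$, let $\xi_i(x)$ be the number whose $j$-th bit, for $j<k$, is 1 exactly if $x[0,j]\in X_i$.

The cell $x[0,j]$ lies in $Y_i$ exactly if all earlier cells of its row lie in $X_i$. So, by (Cp), $f_i$ increases $\xi_i$ by one modulo $2^k$ and preserves $\xi_{3-i}$. In particular, $\xi=(\xi_1,\xi_2)$ maps $G$ onto the torus.

If $\xi(x)=(0,0)$, then $Z$ propagates from column $k$ down to column 0, and so $x=o'$. If $\xi(x)=\xi(y)$, then one and the same composition of $f_1$ and $f_2$ sends both $x$ and $y$ to $o'$. These maps are injective, so $x=y$. Thus $(G,f_1,f_2)$ is the torus. Its tiles form a tiling, which satisfies the initial condition after a translation that takes $c_0$ to the origin.

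Conversely, suppose that such a tiling exists. Take the standard interpretation in which $G$ is the tiled torus, $f_1,f_2$ are the unit translations, and $o'=(0,0)$. Interpret $r_j$ by $j$, $a_j$ by $g_0(j)$, $b_j$ by $g_1(j)$, and $c_j$ by $(j,0)$. Let $G_{i,e}$ consist of the points whose coordinate $i$ has parity $e$. Write the coordinates of each point into columns $0,\dots,k-1$ of its row, and make $X_1,X_2$ false everywhere else. Interpret $\mathit{In}$, $\mathit{End}$, $Y_i$ and $Z$ minimally.

Then (Cp) holds in every column. For columns $j\ge k$, this is because all $X_i$ and $X_i'$ are false there. The other new axioms and the facts hold by construction. Lemma 13 now gives a model in which $q$ has no match. This proves hardness.

A rewriting of $\mathcal T$ would reduce this problem to satisfiability of a fixed program with varying facts, which is in NP. But NP $\ne$ NExpTime by the nondeterministic time hierarchy theorem. ∎

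The proof also works with the negated assertions $\neg R(a_j,b_j)$ in place of the rule. So negated assertions on non-simple roles alone raise the data complexity of $\mathcal{SHOIF}$ from NP to NExpTime.
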